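\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\red}[1]{\overline{#1}}
\newcommand{\vpb}{\overline{\varphi}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\loc}[1]{\rhobar_{#1}\big|_{G_{\Q_p}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Dp}{\big|\mat{p}{0}{0}{1}}
\newcommand{\mm}[1]{\mu_{\min}^{#1}(f)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
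\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\title[Mazur--Tate elements in medium weight and small slope]{Mazur--Tate elements in medium weight and small slope: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the two congruences of Pollack and Weston for Mazur--Tate elements of non-ordinary modular forms, and deduce their formulae for Iwasawa invariants. The argument follows a single coefficient of the modular symbol. We also show that a converse implication in their statements amounts, in one anomalous case, to an instance of Greenberg's conjecture, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $\Gamma=\Gamma_0(N)$ with $p\nmid N$, and let $f$ be a cuspidal eigenform of weight $k$ on $\Gamma$ with residual representation $\rhobar_f$. The Mazur--Tate elements $\theta_n(f)$ lie in the group rings of the layers of the cyclotomic $\Z_p$-extension of $\Q$. They have $\mu$- and $\lambda$-invariants even when $f$ is non-ordinary at $p$. Pollack and Weston \cite{PW} computed these invariants in terms of a congruent form $g$ of weight 2, provided that either the weight or the slope of $f$ is not too large. The aim of this note is to simplify their proofs.

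The invariants of $g$ which enter are the following. If $g$ is ordinary, $\mu(g)$ and $\lambda(g)$ are those of its $p$-adic $L$-function. If $g$ is non-ordinary, Kurihara \cite{Kurihara} and Perrin-Riou \cite{PR} define $\mu^+(g)$ and $\mu^-(g)$ as the eventual values of $\mu(\theta_n(g))$ for even and odd $n$. When both vanish, $\lambda^\pm(g)$ are defined by
\begin{equation}
\label{eqn:signed}
\lambda(\theta_n(g))=q_n+\lambda^{\ve_n}(g)\qquad(n\gg0).
\end{equation}
Here $\ve_n$ is the sign of $(-1)^n$, and $q_n=p^{n-1}-p^{n-2}+\cdots$, the sum ending in $p-1$ for even $n$ and in $p^2-p$ for odd $n$. We call $g$ \emph{exceptional} if $\red{a_p(g)}=1$ and $L(g,1)/\Omega_g^+$ is a $p$-adic unit, where $\Omega_g^+$ is a cohomological period.

\subsection{Theorem for medium weight forms}

Write $\cores$ for corestriction from one layer to the next.

\begin{thmintro}
\label{thm:A}
Suppose that the eigenform $f\in S_k(\Gamma)$ is non-ordinary at $p$ and that
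\begin{enumerate}
\item $\rhobar_f$ is irreducible and has Serre weight $2$,
\item $2<k<p^2+1$,
\item $\loc{f}$ is indecomposable.
\end{enumerate}
Then there is an eigenform $g\in S_2(\Gamma)$ with $\red{a_\ell(g)}=\red{a_\ell(f)}$ for all primes $\ell\ne p$ such that, for suitable cohomological periods,
$$
\red{\theta_n(f)}=\cores\bigl(\red{\theta_{n-1}(g)}\bigr)\qquad(n\ge1).
$$
For $\loc{f}$ reducible (resp.\ irreducible), the following hold.
\begin{enumerate}
\item[(a)] If $\mu(g)=0$ (resp.\ $\mu^\pm(g)=0$), then for $n\gg0$ we have $\mu(\theta_n(f))=0$ and
$$
\lambda(\theta_n(f))=p^n-p^{n-1}+
\begin{cases}
\lambda(g)&\text{in the reducible case},\\
q_{n-1}+\lambda^{-\ve_n}(g)&\text{in the irreducible case}.
\end{cases}
$$
\item[(b)] Conversely, if $\mu(\theta_n(f))=0$ for $n\gg0$ and $g$ is not exceptional, then $\mu(g)=0$ (resp.\ $\mu^\pm(g)=0$).
\end{enumerate}
\end{thmintro}

\subsection{Theorem for low slope forms}

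In larger weights the $\theta_n(f)$ may share a common factor. They are built from the coefficients of $Y^{k-2}$ in the values of the plus modular symbol of $f$, and we let $\mm{+}$ be the least valuation of such a coefficient.

\begin{thmintro}
\label{thm:B}
Suppose that the eigenform $f\in S_k(\Gamma)$ has weight $k>2$, satisfies hypotheses (1) and (3) of Theorem \ref{thm:A}, and has $0<\ord_p(a_p(f))<p-1$. Then $\mm{+}\le\ord_p(a_p(f))$. Moreover, the conclusions of Theorem \ref{thm:A} hold with $\pi^{-1}\theta_n(f)$ in place of $\theta_n(f)$, where $\pi\in\cO_f$ has valuation $\mm{+}$.
\end{thmintro}

The condition $k>2$ is tacit in \cite{PW}; in weight 2 one has (\ref{eqn:signed}) instead. In the text we treat both signs and all Teichm\"uller twists.

\subsection{The exceptional case}

Theorem \ref{thm:main} below contains the two main theorems of \cite{PW}, numbered 5.1 and 6.1 there, at full strength. Our statements about invariants differ from theirs in one respect: they assert the converse (b) for exceptional $g$ too. Their argument does not cover this case, since their comparison of the invariants of $\theta_n(g)$ and $L_p(g)$, \cite[Proposition 3.7]{PW}, assumes that $\mu(g)=0$.

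In fact, for exceptional $g$ we show that $\mu(\theta_n(f))=\mm{+}$ for $n\gg0$ \emph{whatever the value of $\mu(g)$}. The converse is then precisely the assertion $\mu(g)=0$, the analytic form of Greenberg's conjecture \cite[Conjecture 1.11]{Greenberg} for $g$. We do not prove this, and as far as we know it is open. (For a fixed elliptic curve and all but finitely many $p$, see Geng and Zhai \cite{GZ}.) We prove instead that (b) holds for exceptional $g$ as soon as $\lambda(\theta_n(f))\ne p^n-1$ for some $n\ge1$.

\subsection{Sketch of proof}

Let $m_j$ be the least valuation of the coefficient of $X^jY^{k-2-j}$ in the values of the modular symbol of $f$. Let $s$ be the first index minimizing $m_j$, and $t$ the last index minimizing $m_j+j$. At either index the coefficient, rescaled and reduced, is by itself an eigensymbol of level $Np$. The shape of $\loc{f}$ then forces $s$ and $t$ to be multiples of $p-1$. On the other hand, it is elementary that
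$$
s\le\frac{k-2}{p+1}\qquad\text{and}\qquad t\le\ord_p(a_p(f)).
$$
So $s=0$ in Theorem \ref{thm:A} and $t=0$ in Theorem \ref{thm:B}. In both cases the coefficient of $Y^{k-2}$ gives a weight 2 eigensymbol killed by $U_p$. A trace shows that it comes from level $N$, where multiplicity one identifies it.

In \cite{PW} the two theorems have separate proofs. The first is an induction on the weight which tracks the inertial types in the image of the theta operator. The second uses a doubly indexed filtration of the coefficient module. Both end with Ribet's multiplicity one theorem at level $Np$ \cite{Ribet-Brazil}. We need neither the induction, nor the filtration, nor multiplicity one at a level divisible by $p$, and we use no result of \cite{PW}.

Several ideas are nevertheless borrowed. The quantity $m_j+j$ underlies the filtration of \cite[\S6.2]{PW}, and our bound on $t$ is a form of their Lemmas 6.5 and 6.7. The exclusion of twists by means of $\loc{f}$ follows \cite[\S6.3]{PW} and rests on the weight reduction of Ash and Stevens \cite{AS}. The bound on $s$ expresses divisibility by a power of $X^pY-XY^p$, the polynomial behind the theta operator of \cite{AS}. The trace identity goes back to Atkin and Lehner \cite{AL}. For analogues of the two theorems in larger Serre weight, see Gajek-Leonard and Lei \cite{GL}.

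\subsection{Outline}

Section \ref{sec:MT} contains definitions and the classical results that we quote. Section \ref{sec:ord} compares Mazur--Tate elements with $p$-adic $L$-functions for ordinary forms of weight 2. The theorems are proved in section \ref{sec:main}.

\medskip
\noindent{\bf Notation:}
We fix an embedding $\red{\Q}\hookrightarrow\red{\Q}_p$ and normalize $\ord_p(p)=1$. A bar on an integral quantity denotes its reduction to $\F:=\red{\F}_p$. Eigenforms are cuspidal, normalized, and eigenvectors for all Hecke operators; they need not be new. We write $K_f$ for the coefficient field of $f$ and $\cO_f$ for the integers of its completion. Finally, $\Gamma_0=\Gamma_0(Np)$, $I_p\subset G_{\Q_p}$ is the inertia group, $\omega$ is the mod $p$ cyclotomic character or its Teichm\"uller lift, and $\omega_2$ is a fundamental character of level 2, so that $\omega_2^{p+1}=\omega$ on $I_p$.

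\section{Mazur--Tate elements of modular forms}
\label{sec:MT}

\subsection{Modular symbols}

Let $V_w(R)$ be the module of homogeneous polynomials of degree $w$ in $R[X,Y]$. An integer matrix $\gamma=\mat abcd$ acts on it by
$$
(P|\gamma)(X,Y)=P(dX-cY,-bX+aY).
$$
Put $\Delta_0=\Div^0(\mathbb P^1(\Q))$. For an additive map $\varphi$ from $\Delta_0$ to a right module $M$, set $(\varphi|\gamma)(D)=\varphi(\gamma D)|\gamma$. The maps fixed by $\Gamma$ form the space $\Symb_\Gamma(M)$ of modular symbols, and likewise for $\Gamma_0$. The Hecke operators are
$$
\varphi|T_\ell=\sum_{b=0}^{\ell-1}\varphi\big|\mat1b0\ell+\varphi\big|\mat\ell001,
$$
with the last term omitted when $\ell$ divides the level. At level $\Gamma_0$ we write $U_p$ for $T_p$.

An eigenform $f\in S_k(\Gamma)$ gives the eigensymbol
$$
\{x\}-\{y\}\mapsto2\pi i\int_y^xf(z)(zX+Y)^{k-2}\,dz.
$$
Split it into eigenvectors for $\iota=\mat{-1}001$. By \cite{Shimura}, we may divide the two parts by periods $\Omega_f^\pm$ to get symbols $\varphi_f^\pm$ with values in $V_{k-2}(K_f)$. We always take \emph{cohomological} periods, meaning that $\varphi_f^\pm$ has values in $V_{k-2}(\cO_f)$ and $\vpb_f^\pm\ne0$. These may be rescaled by any $p$-adic unit of $K_f$. Set $\varphi_f=\varphi_f^++\varphi_f^-$ and
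$$
\mm{\pm}=\min_{D\in\Delta_0}\ord_p\bigl(\varphi_f^\pm(D)(0,1)\bigr).
$$

\subsection{Mazur--Tate elements and their invariants}

For $n\ge0$ let $\G_n=\Gal(\Q(\mu_{p^n})/\Q)$, with elements $\sigma_a:\zeta\mapsto\zeta^a$, and put
$$
\vartheta_n(\varphi)=\sum_{a\in(\Z/p^n\Z)^\times}\varphi\bigl(\{\infty\}-\{a/p^n\}\bigr)(0,1)\cdot\sigma_a.
$$
The map $\cores$ sends a group element to the sum of its preimages in the next layer. For a symbol $\chi$ with trivial coefficients, the definition gives
\begin{equation}
\label{eqn:degen}
\vartheta_n\bigl(\chi\Dp\bigr)=\cores\bigl(\vartheta_{n-1}(\chi)\bigr)\qquad(n\ge1).
\end{equation}

Write $\G_{n+1}=G_n\times(\Z/p\Z)^\times$ with $G_n$ cyclic of order $p^n$. For $0\le i\le p-2$, applying $\omega^i$ to the second factor takes $\vartheta_{n+1}(\varphi)$ to an element $\theta_{n,i}(\varphi)$ of the group ring of $G_n$. We set $\theta_{n,i}(f)=\theta_{n,i}(\varphi_f)=\theta_{n,i}(\varphi_f^{\ve_i})$, and omit $i$ when it is $0$.

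A generator $1+T$ of $\varprojlim G_n$ identifies $\F[G_n]$ with $\F[T]/(T^{p^n})$. For a non-zero element $\theta$ of $\cO_f[G_n]$ or $\cO_f[[T]]$, the invariant $\mu(\theta)$ is the least valuation of a coefficient. The invariant $\lambda(\theta)$ is the order in $T$ of $\red{\pi^{-1}\theta}$, where $\ord_p(\pi)=\mu(\theta)$. For non-ordinary $g$ of weight 2, one defines $\mu^\pm(g,\omega^i)$ and $\lambda^\pm(g,\omega^i)$ from the $\theta_{n,i}(g)$ as in the introduction.

Since $\sum_{j=0}^{p-1}(1+T)^{jp^{n-1}}=T^{p^n-p^{n-1}}$ in characteristic $p$,
\begin{equation}
\label{eqn:cor}
\cores:\F[G_{n-1}]\to\F[G_n]\ \text{ is multiplication by }T^{p^n-p^{n-1}}.
\end{equation}
In particular it is injective.

\subsection{Review of known results}

Let $\rhobar:G_\Q\to\GL_2(\F)$ be irreducible and unramified outside $Np$. We say that a mod $p$ symbol \emph{belongs to $\rhobar$} if it is non-zero and $T_\ell$ acts on it by $\tr\rhobar(\Frob_\ell)$ for all $\ell\nmid Np$.

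\begin{thm}[Lifting of eigenvalues]
\label{thm:lift}
If a symbol in $\Symb_\Gamma(V_j(\F)\otimes\det^e)$ belongs to $\rhobar$, then $\rhobar\cong\rhobar_h\otimes\omega^e$ for an eigenform $h$ of weight $j+2$ and level prime to $p$, possibly with character.
\end{thm}

\begin{proof}
The twist multiplies $T_\ell$ by $\ell^e$, so we may take $e=0$. Restrict to the torsion-free group $\Gamma_1(4N)$. The map from symbols to group cohomology has Eisenstein kernel, so \cite[Proposition 2.5]{AS} applies. The resulting form is cuspidal because $\rhobar$ is irreducible.
\end{proof}

\begin{thm}[Deligne, Fontaine]
\label{thm:local}
Let $h$ be an eigenform of level prime to $p$ and weight $\kappa$, with $2\le\kappa\le p+1$. If $h$ is ordinary, then $\loc{h}$ has an unramified one-dimensional quotient. Otherwise $\loc{h}$ is irreducible, and its restriction to $I_p$ is $\omega_2^{\kappa-1}\oplus\omega_2^{p(\kappa-1)}$.
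\end{thm}

\begin{proof}
See \cite[Theorems 2.5 and 2.6]{Edixhoven}.
\end{proof}

\begin{thm}[Multiplicity one at level $N$]
\label{thm:multone}
Let $E\subseteq\Symb_\Gamma(\F)$ be a non-zero simultaneous eigenspace for the $T_\ell$ with $\ell\ne p$, whose non-zero elements belong to $\rhobar$. Then $E=\F\vpb_g^+\oplus\F\vpb_g^-$ for some eigenform $g\in S_2(\Gamma)$.
\end{thm}

\begin{proof}
A symbol $\chi$ defines a homomorphism $\phi:\gamma\mapsto\chi(\{\gamma x\}-\{x\})$ on $\Gamma$, independent of the cusp $x$. Cusps and elliptic points contribute only Eisenstein eigenvalues,\footnote{Elliptic points matter only when $p=3$. Let $\gamma\in\Gamma$ have order 3 and let $\ell\nmid3N$. Then $\gamma$ permutes the $\ell+1$ cosets defining $T_\ell$. A free orbit contributes $0$ to $(\chi|T_\ell)(\{\gamma x\}-\{x\})$. A fixed coset is represented by an element of norm $\ell$ in the principal ideal domain $\Z[\gamma]$, and contributes $\phi(\gamma)$. Hence $\tr\rhobar(\Frob_\ell)\phi(\gamma)=(\ell+1)\phi(\gamma)$ for all such $\ell$, and $\phi(\gamma)=0$.} so this embeds $E$ in $H^1(X_0(N),\F)$. The eigenvalues of $E$ therefore lift to an eigenform $g\in S_2(\Gamma)$, and $\vpb_g^\pm\in E$. As $p\nmid2N$, the weight 2 Hecke algebra $\mathbb T$ is generated by the $T_\ell$ with $\ell\ne p$ \cite[Lemma 4.1]{DDT}. Moreover $\dim_{\mathbb T/\mathfrak m}J_0(N)[\mathfrak m]=2$ for each maximal ideal $\mathfrak m$ above $p$ with irreducible Galois representation \cite[Theorem 5.2(b)]{Ribet-Inv}. Thus $\dim E\le2$.
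\end{proof}

\begin{thm}[Ihara's lemma]
\label{thm:ihara}
If $\chi\in\Symb_\Gamma(\F)$ belongs to $\rhobar$, then $\chi$ and $\chi\Dp$ are linearly independent.
\end{thm}

\begin{proof}
The sum of the two degeneracy maps has Eisenstein kernel \cite[\S4]{Ribet-ICM}.
\end{proof}

\section{The $p$-ordinary case in weight 2}
\label{sec:ord}

Let $g\in S_2(\Gamma)$ be an ordinary eigenform with $\rhobar_g$ irreducible, and let $\alpha$ be the unit root of $x^2-a_p(g)x+p$. With the periods of $g$, the ordinary stabilization of $g$ has symbol
$$
\varphi_\alpha=\varphi_g-\alpha^{-1}\varphi_g\Dp.
$$
By Theorem \ref{thm:ihara}, these periods are cohomological for the stabilization too. The $p$-adic $L$-function $L_p(g,\omega^i)$ is the limit of the compatible elements $L_n=\alpha^{-n}\theta_{n,i}(\varphi_\alpha)$, $n\ge0$ (see \cite{MTT}). Its invariants are denoted $\mu(g,\omega^i)$ and $\lambda(g,\omega^i)$.

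The first part of the next proposition is the weight 2 case of \cite[Proposition 3.7]{PW}. The iteration used for the second appears in \cite[Example 3.4]{PW} and \cite[\S3]{LPP}.

\begin{prop}
\label{prop:ord}
Write $\theta_n=\theta_{n,i}(g)$.
\begin{enumerate}
\item If $\mu(g,\omega^i)=0$, then $\mu(\theta_n)=0$ and $\lambda(\theta_n)=\lambda(g,\omega^i)$ for $n\gg0$.
\item If $\mu(g,\omega^i)>0$, then $\red{\theta_n}=\red{\alpha^{-n}\theta_0}\,T^{p^n-1}$ for all $n\ge0$. In this case $\red{\theta_0}\ne0$ exactly when $i=0$ and $g$ is exceptional.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eqn:degen}) and (\ref{eqn:cor}),
$$
\red{\theta_n}=\red{\alpha^nL_n}+T^{p^n-p^{n-1}}\,\red{\alpha^{-1}\theta_{n-1}}\qquad(n\ge1).
$$
This gives (1) as soon as $p^n-p^{n-1}>\lambda(g,\omega^i)$.

In (2) every $\red{L_n}$ vanishes, and iteration gives the formula. If $i\ne0$, then $\theta_0=L_0$ reduces to $0$. If $i=0$, put $z=\varphi_g(\{\infty\}-\{0\})$, which is $L(g,1)/\Omega_g^+$ up to sign. Evaluating $\varphi_g|T_p$ at $\{\infty\}-\{0\}$ gives $\theta_0=(a_p(g)-2)z$, whence
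$$
L_0=\theta_0-\alpha^{-1}(p-1)z=\alpha^{-1}(\alpha-1)^2z.
$$
Since $\red{L_0}=0$, we see that $\red{\theta_0}\ne0$ if and only if $\red z\ne0$, and that this forces $\red{a_p(g)}=\red\alpha=1$.
\end{proof}

\section{The non-ordinary case for medium weights and small slopes}
\label{sec:main}

\subsection{Statement of theorem}

\begin{thm}
\label{thm:main}
Let $f\in S_k(\Gamma)$ be an eigenform with $k>2$ and $\ord_p(a_p(f))>0$. Suppose that $\rhobar_f$ is irreducible of Serre weight $2$, that $\loc{f}$ is indecomposable, and that
$$
k<p^2+1\qquad\text{or}\qquad\ord_p(a_p(f))<p-1.
$$
\begin{enumerate}
\item We have $\mm{\pm}=0$ in the first case, and $\mm{\pm}\le\ord_p(a_p(f))$ in the second.
\item Let $\pi_\pm\in\cO_f$ have valuation $\mm{\pm}$. There are an eigenform $g\in S_2(\Gamma)$ with $\red{a_\ell(g)}=\red{a_\ell(f)}$ for all primes $\ell\ne p$, and cohomological periods for $f$ and $g$, such that for both signs and all $n\ge1$,
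$$
\red{\pi_\pm^{-1}\vartheta_n(\varphi_f^\pm)}=\cores\bigl(\red{\vartheta_{n-1}(\varphi_g^\pm)}\bigr)\quad\text{in }\F[\G_n].
$$
\end{enumerate}
\end{thm}

Together with the case $i=0$ of the following corollary, this contains Theorems \ref{thm:A} and \ref{thm:B}.

\begin{cor}
\label{cor:inv}
Let $f$ and $g$ be as above, with $\loc{f}$ reducible (resp.\ irreducible).
\begin{enumerate}
\item If $\mu(g,\omega^i)=0$ (resp.\ $\mu^\pm(g,\omega^i)=0$), then for $n\gg0$ we have $\mu(\theta_{n,i}(f))=\mm{\ve_i}$ and
$$
\lambda(\theta_{n,i}(f))=p^n-p^{n-1}+
\begin{cases}
\lambda(g,\omega^i)&\text{in the reducible case},\\
q_{n-1}+\lambda^{-\ve_n}(g,\omega^i)&\text{in the irreducible case}.
\end{cases}
$$
\item Suppose that $i\ne0$ or that $g$ is not exceptional. If $\mu(\theta_{n,i}(f))=\mm{\ve_i}$ for $n\gg0$, then $\mu(g,\omega^i)=0$ (resp.\ $\mu^\pm(g,\omega^i)=0$).
\item If $g$ is exceptional, then $\mu(\theta_n(f))=\mm{+}$ for $n\gg0$. Moreover, $\mu(g)>0$ if and only if $\lambda(\theta_n(f))=p^n-1$ for all $n\ge1$.
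\end{enumerate}
\end{cor}

\begin{proof}
Apply $\omega^i$ to the congruence of the theorem. By (\ref{eqn:cor}), for $n\ge1$ we have $\mu(\theta_{n,i}(f))=\mm{\ve_i}$ if and only if $\mu(\theta_{n-1,i}(g))=0$, and in that case
$$
\lambda(\theta_{n,i}(f))=p^n-p^{n-1}+\lambda(\theta_{n-1,i}(g)).
$$
Since $\rhobar_g\cong\rhobar_f$, Theorem \ref{thm:local} shows that $g$ is ordinary exactly when $\loc{f}$ is reducible. Now use Proposition \ref{prop:ord} if $g$ is ordinary, and the definitions of $\mu^\pm$ and $\lambda^\pm$ if it is not.
\end{proof}

\subsection{A key lemma}

From now on $f$ is as in Theorem \ref{thm:main}, and $w=k-2$. Since the Serre weight is 2, the restriction $\rhobar_f|_{I_p}$ is $\omega_2\oplus\omega_2^p$ if $\loc{f}$ is irreducible, and $\mat{\omega}{*}{0}{1}$ otherwise. Taking determinants gives $p-1\mid w$. In the reducible case, the line on which $I_p$ acts by $\omega$ is stable under $G_{\Q_p}$, and by indecomposability it is the only stable line. So every one-dimensional quotient of $\loc{f}$ is unramified.

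Fix a sign, set $\varphi=\varphi_f^\pm$, and write
$$
\varphi(D)=\sum_{j=0}^w\varphi_j(D)X^jY^{w-j},\qquad m_j=\min_{D\in\Delta_0}\ord_p(\varphi_j(D))\in[0,\infty].
$$
Thus $\min_jm_j=0$ and $m_0=\mm{\pm}$.

\begin{defn}
An index $u$ with $m_u<\infty$ is a \emph{corner} if
$$
m_j>m_u\ \text{ for }j<u,\qquad m_j+j>m_u+u\ \text{ for }j>u.
$$
\end{defn}

Let $\F(a^{-u}d^u)$ denote $\F$, with a matrix $\mat abcd$ such that $p\mid c$ and $p\nmid a$ acting by $a^{-u}d^u$.

\begin{lemma}
\label{lemma:key}
Let $u$ be a corner, let $\pi\in\cO_f$ have valuation $m_u$, and put $\psi=\red{\pi^{-1}\varphi_u}$.
\begin{enumerate}
\item The map $\psi$ is a non-zero element of $\Symb_{\Gamma_0}(\F(a^{-u}d^u))$. It satisfies $\psi|\iota=\pm\psi$ and $\psi|T_\ell=\red{a_\ell(f)}\,\psi$ for $\ell\ne p$. If $u=0$, then also $\psi|U_p=0$.
\item The index $u$ is divisible by $p-1$.
\end{enumerate}
\end{lemma}

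\begin{proof}
(1) Let $\gamma=\mat abcd$ be a non-singular integer matrix with $p\mid c$. The coefficient of $X^uY^{w-u}$ in $(dX-cY)^j(-bX+aY)^{w-j}$ is an integer. It is divisible by $p^{j-u}$ if $j>u$, and congruent to $a^{w-u}d^u$ modulo $p$ if $j=u$. As $u$ is a corner, the coefficient of $X^uY^{w-u}$ in $\pi^{-1}(\varphi|\gamma)(D)$ is therefore integral, with reduction
$$
a^{w-u}d^u\,\psi(\gamma D).
$$
Apply this to the identities $\varphi|\gamma=\varphi$ for $\gamma\in\Gamma_0$, $\varphi|\iota=\pm\varphi$, and $\varphi|T_\ell=a_\ell(f)\varphi$. Since $p-1\mid w$, this gives all the claims but the last. If $u=0$ and $\ell=p$, the matrix $\mat p001$ contributes nothing because $w>0$. Hence $\psi|U_p=\red{a_p(f)}\,\psi=0$.

(2) Choose $0\le j\le p-2$ with $j\equiv-2u\pmod{p-1}$. Let $W$ be the space of functions $F:\F_p^2\setminus\{0\}\to\F$ which are homogeneous of degree $j$. Matrices of determinant prime to $p$ act on $W$ as they do on polynomials. As in \cite[\S3]{AS}, there is an exact sequence
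\begin{equation}
\label{eqn:AS}
0\to V_j(\F)\to W\to V_{p-1-j}(\F)\otimes{\det}^j\to0,
\end{equation}
in which $F$ maps to $\sum_{(x,y)}F(x,y)(yX-xY)^{p-1-j}$. Indeed, the composite vanishes because a form of degree $p-1$ sums to zero over $\F_p^2$. Injectivity and surjectivity follow from Vandermonde determinants, and $\dim W=p+1=(j+1)+(p-j)$.

When $p\mid c$ we have $(F|\gamma)(0,1)=a^jF(0,1)$. As $\Gamma$ surjects onto $\SL_2(\F_p)$, the module $W$ is induced from this character of $\Gamma_0$. By Frobenius reciprocity, evaluation at $(0,1)$ is an isomorphism
$$
\Symb_\Gamma(W\otimes{\det}^u)\longrightarrow\Symb_{\Gamma_0}(\F(a^{-u}d^u)).
$$
It commutes with the $T_\ell$ for $\ell\ne p$, which are given by upper triangular matrices. So the preimage of $\psi$ belongs to $\rhobar_f$. By (\ref{eqn:AS}), this preimage either has values in $V_j(\F)\otimes\det^u$ or has a non-zero image with values in $V_{p-1-j}(\F)\otimes\det^{-u}$. Theorem \ref{thm:lift} now gives
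$$
\rhobar_f\cong\rhobar_h\otimes\omega^e,\qquad e\in\{u,-u\},
$$
where $h$ has level prime to $p$ and weight $\kappa$ with $2\le\kappa\le p+1$.

Apply Theorem \ref{thm:local} to $h$. If $h$ is ordinary, then $\loc{f}$ has a one-dimensional quotient on which $I_p$ acts by $\omega^e$. This quotient is unramified, so $p-1\mid e$. Otherwise $\loc{f}$ is irreducible and
$$
\kappa-1+e(p+1)\equiv1\text{ or }p\pmod{p^2-1}.
$$
Since $1\le\kappa-1\le p$, reduction modulo $p+1$ shows that $\kappa-1$ equals the right-hand side. Again $p-1\mid e$.
\end{proof}

\subsection{Two elementary lemmas}

Let $s$ be the least index with $m_s=0$, and let $t$ be the greatest index at which $m_j+j$ is minimal. Both are corners, directly from the definition. Put $\delta=\mat100p$.

\begin{lemma}
\label{lemma:bounds}
We have $s(p+1)\le w$ and $m_t+t\le\ord_p(a_p(f))$.
\end{lemma}

\begin{proof}
Every value of $\vpb$ is divisible by $X^s$. Since $\vpb(D)=\vpb(\gamma D)|\gamma$, every value is also divisible by $(dX-cY)^s$ for all $\gamma=\mat abcd\in\Gamma$. Among the linear forms $dX-cY$ there are $p+1$ which are pairwise non-proportional modulo $p$. As $\vpb\ne0$, comparing degrees gives the first bound.

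Every coefficient of
$$
(\varphi|\delta)(D)=\sum_jp^j\varphi_j(\delta D)X^jY^{w-j}
$$
has valuation at least $m_t+t$. The matrices defining $T_p$ all lie in $\Gamma\delta\Gamma$, so $a_p(f)\varphi$ is a sum of terms $(\varphi|\delta)|\gamma$ with $\gamma\in\Gamma$. Its coefficients thus obey the same estimate. Some coefficient of $\varphi$ is a unit, which gives the second bound.
\end{proof}

\begin{lemma}
\label{lemma:trace}
If $\psi\in\Symb_{\Gamma_0}(\F)$ and $\psi|U_p=0$, then $\psi=\chi\Dp$ for some $\chi\in\Symb_\Gamma(\F)$.
\end{lemma}

\begin{proof}
Put $\chi=\psi|\delta$. Scalar matrices act trivially, so $\psi=\chi\Dp$. The map $\chi$ is fixed by $\delta^{-1}\Gamma_0\delta=\{\mat abcd\in\Gamma:p\mid b\}$. The right cosets of this group in $\Gamma$ correspond to the top rows $(a:b)\in\mathbb P^1(\F_p)$. They are thus represented by the $\mat1b01$ with $0\le b<p$ and one further element $\gamma\in\Gamma$. The trace
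$$
\sum_{b=0}^{p-1}\chi\big|\mat1b01+\chi|\gamma=\psi|U_p+\chi|\gamma=\chi|\gamma
$$
is fixed by $\Gamma$, and therefore so is $\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lemma:key}(2), both $s$ and $t$ are multiples of $p-1$. If $k<p^2+1$, then Lemma \ref{lemma:bounds} gives $s<p-1$, so $s=0$ and $m_0=0$. If $\ord_p(a_p(f))<p-1$, it gives $t<p-1$, so $t=0$ and $m_0\le\ord_p(a_p(f))$. This proves part (1), and shows in both cases that $0$ is a corner.

By Lemmas \ref{lemma:key}(1) and \ref{lemma:trace}, for each sign there is a non-zero $\chi^\pm\in\Symb_\Gamma(\F)$ such that
$$
\red{\pi_\pm^{-1}\varphi_f^\pm(D)(0,1)}=\bigl(\chi^\pm\Dp\bigr)(D)\qquad(D\in\Delta_0).
$$
The map $\chi\mapsto\chi\Dp$ is injective, and it commutes with $\iota$ and with $T_\ell$ for $\ell\ne p$. Hence $\chi^\pm$ has sign $\pm$ and eigenvalues $\red{a_\ell(f)}$ for $\ell\ne p$. Theorem \ref{thm:multone} supplies a single eigenform $g\in S_2(\Gamma)$, with these eigenvalues modulo $p$, such that $\chi^\pm$ is a multiple of $\vpb_g^\pm$ for both signs.

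Choose $D^\pm$ with $\chi^\pm(D^\pm)\ne0$. Rescale $\Omega_f^\pm$ and $\Omega_g^\pm$ by $p$-adic units of $K_f$ and $K_g$ so that $\chi^\pm(D^\pm)=\vpb_g^\pm(D^\pm)=1$. Then $\chi^\pm=\vpb_g^\pm$, and part (2) follows from (\ref{eqn:degen}). \qed

\begin{remark}
The bounds on the weight and slope served only to show that $0$ is a corner. Since $t\le m_t+t\le m_0$, this also holds whenever $\mm{\pm}<p-1$. Under that condition the congruence of the corresponding sign is therefore valid for every $k>2$ and every positive slope.
\end{remark}

\end{document}
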